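\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\n}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\per}{\mathrm{per}}
\newcommand{\rem}{\mathrm{rem}}
\newcommand{\Le}{\nabla\!\cdot\!\epsilon\nabla}
\newcommand{\Hm}{\dot H^{-1}}
\newcommand{\en}[1]{\|#1\|_{\mathrm e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
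\newcommand{\dos}{\mathfrak{n}}

\begin{document}

\title[The nonlinear Poisson--Boltzmann equation]{Derivation of the nonlinear
Poisson--Boltzmann equation, uniformly in the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the nonlinear Poisson--Boltzmann equation from the reduced Hartree--Fock
equation of an insulating crystal. The error estimates are uniform in the temperature,
and the perturbing charge may be large enough to move a band edge to the Fermi level.
For the weaker charges treated by Chenn and Sigal, we remove every relation between the
temperature and the scale ratio $\delta$ and obtain the linearized equation with relative
error $O(\delta|\log\delta|)$. This bound is optimal. We also prove existence and
uniqueness for all defects of finite Coulomb energy.

Mathematics Subject Classification (MSC): 81V74, 35Q40, 35B27.
\end{abstract}

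\maketitle

\section{Introduction}

\subsection{The reduced Hartree--Fock equation}
A crystal screens a slowly varying charge in two ways. The filled bands polarize, which
produces a permittivity. Thermally excited electrons and holes move, which produces Debye
screening. The Poisson--Boltzmann equation describes both effects, and our aim is to
obtain it from a microscopic quantum model.

The model is the reduced Hartree--Fock equation at temperature $T=1/\beta>0$ and chemical
potential $\mu$. For a background charge $\kappa$ on $\R^3$, the electrostatic potential
$\phi$ solves
\begin{equation}\label{rhf}
-\Delta\phi=\kappa-\den f_T(-\Delta-\phi-\mu),\qquad f_T(\lambda)=\frac1{1+e^{\beta\lambda}},
\end{equation}
where $\den$ assigns to an operator the diagonal of its integral kernel. Chenn and Sigal
\cite{CS} derived from \eqref{rhf} the linearized Poisson--Boltzmann equation, in a range
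of parameters where the Debye length is much shorter than the macroscopic scale.

\subsection{Electrostatic potential}
Let $\phi_\per$ be a solution of \eqref{rhf} with $\kappa=\kappa_\per$, both periodic with
respect to a lattice $\lat$, and put
\[
h:=-\Delta-\phi_\per-\mu\quad\text{on }L^2(\R^3).
\]
We add a charge $q$ to $\kappa_\per$, keep $\mu$ fixed, and write $\phi=\phi_\per+\vp$.
Then \eqref{rhf} becomes
\begin{equation}\label{eq}
-\Delta\vp+\rho(\vp)=q,\qquad \rho(\vp):=\den\big[f_T(h-\vp)-f_T(h)\big].
\end{equation}
All potentials and charges are real. We write $\|\cdot\|_t$ for the $L^t(\R^3)$ norm,
$\lan\cdot,\cdot\ran$ for the $L^2(\R^3)$ pairing, and $\lan a\ran$ for the mean of a
periodic function $a$.

\subsection{Results}\label{sec:results}
\textbf{Dielectrics.} Fix any $\Lambda\ge1$. Our only assumption on the crystal and the
temperature is the following.
\begin{itemize}
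\item[{[A1]}] $\|\phi_\per\|_\infty+|\mu|\le\Lambda$ and $0<T\le\Lambda$. The point $0$
lies in a bounded spectral gap $(-\eta_-,\eta_+)$ of $h$, and
$\eta:=\min(\eta_+,\eta_-)\ge1/\Lambda$.
\end{itemize}
Here $\pm\eta_\pm\in\spec h$, so that $\eta_\pm\le2\Lambda$. Both $\phi_\per$ and $\mu$ may
depend on $T$. The constants in $\ls$, $\asymp$ and $O(\cdot)$ depend only on $\lat$,
$\Lambda$ and the number $A$ in the theorems below. In particular, they never depend on
$T$ or $\delta$.

\begin{theorem}\label{thm:exist}
Assume {\rm[A1]}. For every $q\in\Hm$, equation \eqref{eq} has exactly one solution
$\vp\in H^1$. Moreover, for every $V\in H^1$,
\begin{equation}\label{stab}
\|\n(\vp-V)\|_2\le\|q+\Delta V-\rho(V)\|_{\Hm}.
\end{equation}
\end{theorem}

\noindent\textbf{Effective coefficients.} Let $M$ be the derivative of $\rho$ at $\vp=0$,
and let $M^0$ be the derivative at $\vp=0$ of the zero temperature density
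$\den\one(h-\vp<0)$. Both operators have real, symmetric, periodic and exponentially
decaying kernels (Section~\ref{sec:res}). Put $K=-\Delta+M$ and $K^0=-\Delta+M^0$. The cell
problems
\begin{equation}\label{cell}
K(1+\chi_0)=m,\qquad K^0(y_j+\chi_j)=0\quad(j=1,2,3)
\end{equation}
determine a constant $m$ and periodic functions $\chi_0,\dots,\chi_3$ of mean zero. We
write $\chi=(\chi_1,\chi_2,\chi_3)$. The permittivity is the symmetric matrix
\begin{equation}\label{eps}
\epsilon_{ij}:=\delta_{ij}-\tfrac12\Big\lan\int M^0(\cdot\,,\cdot+\xi)\,\xi_i\xi_j\,d\xi\Big\ran
-\lan\chi_iK^0\chi_j\ran .
\end{equation}
The densities of electrons and holes, and the Boltzmann nonlinearity, are
\begin{equation}\label{B}
n_\pm:=\big\lan\den[e^{\mp\beta h}\one(\pm h>0)]\big\ran,\qquad
B(s):=n_+(e^{\beta s}-1)-n_-(e^{-\beta s}-1).
\end{equation}
We shall see that $1\le\epsilon\ls1$, $\|\chi\|_{W^{1,\infty}}\ls1$,
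$\|\chi_0\|_{W^{1,\infty}}\ls m$, and
\begin{equation}\label{m-est}
m=\beta(n_++n_-)\big(1+O(\beta e^{-\beta\eta})\big),\qquad
T^2e^{-\beta\eta}\ls m\ls\beta e^{-\beta\eta}.
\end{equation}

\noindent\textbf{Dielectric response.} Let $y$ be the microscopic variable and $x=\delta y$
the macroscopic one. Put
\[
\nu:=\delta^{-2}m,\qquad \|g\|_\nu^2:=\|\n g\|_2^2+\nu\|g\|_2^2 .
\]
We first consider the charges of \cite{CS}.

\begin{theorem}[Linearized equation]\label{thm:lin}
Assume {\rm[A1]}. Let $q(y)=\delta^3\kappa'(\delta y)$ with
$\|\kappa'\|_{H^1}+\|\kappa'\|_{\Hm}\le A$, and let $\psi\in H^2$ solve
\begin{equation}\label{LPB}
(\nu-\Le)\psi=\kappa'.
\end{equation}
There is $\delta_0=\delta_0(\lat,\Lambda,A)>0$ such that, for all $\delta\le\delta_0$ and
all $T\in(0,\Lambda]$, the solution of \eqref{eq} is
\[
\vp(y)=\delta\Big[(1+\chi_0(y))\psi(\delta y)+\delta\chi(y)\cdot(\n\psi)(\delta y)
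+\vp_\rem(\delta y)\Big],
\]
where
\begin{equation}\label{lin-err}
\|\vp_\rem\|_\nu\ls\frac{r}{(1+\nu)^{1/2}},\qquad
r:=\delta\Big(1+\frac{\beta\,\nu^{1/4}}{(1+\nu)^{5/4}}\Big)\ls\delta|\log\delta| .
\end{equation}
\end{theorem}

For fixed $\kappa'\ne0$ one has $\|\psi\|_\nu\asymp(1+\nu)^{-1/2}$, so $r$ is the relative
error. The bound $\delta|\log\delta|$ is attained (Appendix~\ref{app}).

Our main result allows charges that are $1/\delta$ times larger. The potential can then be
as large as the gap. Let
\[
d(s):=\min(\eta_+-s,\ \eta_-+s),\qquad \|\kappa'\|_X:=\|\kappa'\|_\infty+\|\kappa'\|_{W^{1,6/5}} .
\]
When positive, $d(s)$ is the distance from $0$ to the spectrum of $h-s$.

\begin{theorem}[Nonlinear equation]\label{thm:nl}
Assume {\rm[A1]}. Let $q(y)=\delta^2\kappa'(\delta y)$ with $\|\kappa'\|_X\le A$, and let
$\psi\in H^2$ be the unique solution of the Poisson--Boltzmann equation
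\begin{equation}\label{PB}
-\Le\psi+\delta^{-2}\big[n_+(e^{\beta\psi}-1)-n_-(e^{-\beta\psi}-1)\big]=\kappa'.
\end{equation}
Write the solution of \eqref{eq} as
\[
\vp(y)=\psi(\delta y)+\delta\chi(y)\cdot(\n\psi)(\delta y)+\vp_\rem(\delta y).
\]
There are an absolute constant $\theta>0$ and $\delta_0=\delta_0(\lat,\Lambda,A)>0$ such
that the following holds for $\delta\le\delta_0$.
\begin{enumerate}
\item For all $T\in(0,\Lambda]$,\ \ $\|\n\vp_\rem\|_2\ls\delta^\theta$.
\item If $T|\log\delta|\ge1/A$, or if $\inf d(\psi)\ge1/A$, then
$\|\n\vp_\rem\|_2\ls\delta\|\kappa'\|_X$.
\end{enumerate}
\end{theorem}

\subsection{Discussion}
1) (Comparison with \cite{CS}) The main theorem of \cite{CS} assumes
\[
c_T:=\beta e^{-\beta\eta_0}\le\alpha,\qquad \delta\le\alpha\,c_T^{8/9},
\]
where $\alpha$ is small and $\eta_0\ge\eta$ is the distance from $0$ to the spectrum of the
fibre of $h$ at zero quasi-momentum. It bounds the remainder, relative to $\psi$, by
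$\alpha^{1/4}$ in $L^2$ and by $\alpha^{-1/4}$ in $\dot H^1$. By \eqref{m-est}, these
assumptions force $\nu\gs\delta^{-7/8}|\log\delta|^{-3}$, so that the permittivity term in
\eqref{LPB} is of lower order.

Theorem~\ref{thm:lin} needs neither assumption. It covers fixed $T$, the critical regime
$\nu\asymp1$ where both terms of \eqref{LPB} matter, and the unscreened regime $\nu\to0$.
In the range of \cite{CS} it gives $r\asymp\delta$. If the terms with $\chi_0$ and $\chi$
are moved into the remainder, the relative error in $L^2$ in that range is $O(\delta+m)$.

\smallskip
2) (Coefficients) In \cite{CS}, $\nu$ and $\epsilon$ are expressed through the fibre of $h$
at zero quasi-momentum alone. Our coefficients are averages over the whole Brillouin zone,
as in \cite{CL,Lev}. The average cannot be omitted, since $M1=-\den f_T'(h)$ involves every
fibre. For this reason \eqref{m-est} contains $\eta$ and not $\eta_0$, and Remark 1 is to
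be read with this change. Formula \eqref{eps} is the Adler--Wiser formula of \cite{CL},
written in terms of kernels.

\smallskip
3) (Critical regime) Take $\kappa'=T\kappa_0$ and $\psi=T\Psi$ in Theorem~\ref{thm:nl}, and
put $\nu_\pm=\beta n_\pm/\delta^2$. Then \eqref{PB} reads
\[
-\Le\Psi+\nu_+(e^{\Psi}-1)-\nu_-(e^{-\Psi}-1)=\kappa_0 .
\]
For $n_+=n_-$ the nonlinearity is $2\nu_+\sinh\Psi$. If $\nu_++\nu_-\asymp1$, then
$T|\log\delta|\asymp1$, and part (2) justifies this equation with relative error
$O(\delta)$.

\smallskip
4) (Band edges) We show below that $\|\psi\|_\infty\ls\|\kappa'\|_X$. Hence the rate
$\delta$ holds at all temperatures when $\|\kappa'\|_X$ is below a fixed threshold. For
large $\kappa'$ and very small $T$, the nonlinearity in \eqref{PB} acts as a pair of
obstacles at $\pm\eta_\pm$, and the gap of $h-\vp$ can close. Part (1) includes this case,
with no hypothesis on the shape of the bands.

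\smallskip
5) (Limitations) Our exponent $\theta$ is small, and we do not know the optimal one. The
estimates of Theorem~\ref{thm:nl} are absolute rather than relative, so they say little
when $\nu\gs1/\delta$ and $\psi$ itself is of order $\delta$ or less. The proofs use
monotonicity and do not cover exchange or correlation terms.

\medskip
\noindent\textbf{Literature.} At $T=0$, local defects in crystals were constructed by
Canc\`es, Deleurence and Lewin \cite{CDL}. Canc\`es and Lewin \cite{CL} proved weak
convergence to the macroscopic Poisson equation for the charges of Theorem~\ref{thm:lin};
see also \cite{ELu} for deformed crystals. At $T>0$, Nier \cite{Nier} solved the confined
and periodic problems by a convex variational principle for the potential. Hainzl, Lewin
and Seiringer \cite{HLS} proved Debye screening in a translation invariant relativistic
model. Levitt \cite{Lev} proved existence and total screening for small defects in a
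crystal at fixed $T$, and asked about existence beyond the perturbative regime.
Theorem~\ref{thm:exist} answers this for defects of finite Coulomb energy in a dielectric.
Chenn, Mayboroda, Wang and Zhang \cite{CMWZ} obtained nonlinear effective equations in a
semiclassical model which is taken as already homogenized, with permittivity $1$. We know
of no earlier derivation of \eqref{PB} from \eqref{rhf}.

\medskip
\noindent\textbf{Approach.} The map $\rho$ is monotone; this is the convexity used in
\cite{Nier} and discussed in \cite{Lev}. It gives \eqref{stab} with a constant independent
of $T$, and so replaces the Lyapunov--Schmidt reduction of \cite{CS}. It then suffices to
compute $\rho$ on a two-scale ansatz. As in \cite{CL,Lev,CS} we use contour integrals, but
at each point $y$ we expand around the constant potential $V(y)$. Thus only the gradient of
$V$ has to be small. The linear part is treated with the flux correctors of classical
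homogenization \cite{JKO}. Near the band edges we use trial density matrices instead of an
expansion.

Section~\ref{sec:prelim} collects bounds on densities and kernels. Section~\ref{sec:main}
proves the three theorems, using linear and nonlinear estimates that are established in
Sections~\ref{sec:linear} and~\ref{sec:nonlinear}.

\section{Densities and Bloch--Floquet decomposition}\label{sec:prelim}

Assumption [A1] is in force from now on. The Hilbert--Schmidt class is denoted by $S^2$.

\subsection{Densities}\label{sec:den}
Let $\vp_1,\vp_2\in L^2$, and let $\mathsf P_i$ be the spectral measure of $h_i=h-\vp_i$.
Choose $c$ with $h_i+c\ge1$. For $g,g'\in L^2$ define
\[
\omega_{g,g'}(da,db):=\Tr\big[g\,\mathsf P_1(da)\,g'\,\mathsf P_2(db)\big],\qquad
\omega_g:=\omega_{g,g}\ge0 .
\]
These measures obey the Cauchy--Schwarz inequality. The Kato--Seiler--Simon inequality
\cite[Theorem 4.1]{Si} gives $\|(1-\Delta)^{-1/2}|g|^{1/2}\|_{S^4}^2\ls\|g\|_2$, and hence
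\begin{equation}\label{kss}
\iint\frac{d\omega_g(a,b)}{(a+c)(b+c)}
=\big\|(h_1+c)^{-1/2}g(h_2+c)^{-1/2}\big\|_{S^2}^2\le C\|g\|_2^2 .
\end{equation}
Here $c$ and $C$ are uniform for $\vp_i$ in bounded subsets of $L^2$ or of $L^6$. The
Hilbert--Schmidt double operator integral formula \cite{BiS} gives
\begin{equation}\label{doi}
\lan g,\rho(\vp_1)-\rho(\vp_2)\ran=\iint G\,d\omega_{g,\vp_1-\vp_2},\qquad
G(a,b):=\frac{f_T(a)-f_T(b)}{b-a}>0 .
\end{equation}
The function $(a+c)(b+c)G(a,b)$ is a divided difference of $f_T$ in the variable
$(a+c)^{-1}$, so it is bounded for each $T>0$. Therefore $\rho:L^2\to L^2$ is locally
Lipschitz, and it is monotone:
\begin{equation}\label{mono}
\lan\vp_1-\vp_2,\ \rho(\vp_1)-\rho(\vp_2)\ran\ge0 .
\end{equation}

\subsection{Bloch--Floquet decomposition}
Let $E_n(k)$ be the band functions of $h$ and $\psi_{nk}$ its Bloch waves, normalized by
$\lan|\psi_{nk}|^2\ran=1$ (see \cite{RS}). Then
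\[
\den F(h)=\sum_n\int F(E_n(k))\,|\psi_{nk}|^2\frac{dk}{(2\pi)^3},\qquad
\lan\den F(h)\ran=\int F\,d\dos,
\]
where $k$ runs over the Brillouin zone and $\dos$ is the density of states. Elliptic
regularity gives $\|\psi_{nk}\|_{W^{1,\infty}}\ls(1+|E_n(k)|)^2$. So for $F\ge0$ we have the
pointwise bound
\begin{equation}\label{ptw}
\den F(h)+\sum_j\den[\partial_jF(h)\partial_j^*]\ls\int(1+|E|)^4F(E)\,d\dos(E).
\end{equation}
Comparison with $-\Delta$ gives $\dos((-\infty,E])\ls(1+|E|)^{3/2}$. The two bands adjacent
to the gap have Lipschitz constants $\ls1$, so
\begin{equation}\label{edge}
\dos([\eta_+,\eta_++t])\gs t^3,\qquad \dos([-\eta_--t,-\eta_-])\gs t^3\qquad(0<t\le1).
\end{equation}
Define
\[
\varrho(s,y):=\den[f_T(h-s)-f_T(h)](y),\qquad N(s):=\lan\varrho(s,\cdot)\ran,\qquad m_0:=N'(0).
\]
Primes on functions of $(s,y)$ denote $s$-derivatives. Since $|f_T''|\le\beta|f_T'|$, we have
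$|\varrho''|\le\beta\varrho'$ for all $s$.

\begin{lemma}\label{lem:carriers}
We have $T^3e^{-\beta\eta_\pm}\ls n_\pm\ls e^{-\beta\eta_\pm}$. If $d(s)\ge0$, then
\begin{gather}
T^2e^{-\beta d(s)}\ls B'(s)\ls\beta e^{-\beta d(s)},\qquad 0\le\varrho'(s,y)\ls N'(s),\label{c1}\\
\tfrac14B'(s)\le N'(s)\le B'(s),\qquad B'(s)-N'(s)\le2e^{-\beta d(s)}B'(s).\label{c2}
\end{gather}
With $D:=|f_T'(h)|^{1/2}$, we have $\|gD\|_{S^2}^2+\|g\n D\|_{S^2}^2\ls m_0\|g\|_2^2$.
\end{lemma}

\begin{proof}
The lower bound on $n_\pm$ is \eqref{edge} with $t=\min(T,1)$, and the upper bound follows
from the polynomial growth of $\dos$. For $d(s)\ge0$ we have
$B'(s)=\beta\int e^{-\beta|E-s|}d\dos(E)$, while
$|f_T'(\lambda)|=\beta e^{-\beta|\lambda|}(1+e^{-\beta|\lambda|})^{-2}$. This gives
\eqref{c2} and the bounds on $B'$. Next,
\[
\int_{\pm E>0}(1+|E|)^4e^{-\beta|E|}\,d\dos(E)\ls n_\pm ,
\]
because the energies $E>\eta_++1$ contribute $O(e^{-\beta(\eta_++1)})\ls n_+$ and all other
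energies are bounded. The remaining claims now follow from \eqref{ptw}.
\end{proof}

Integrating in $s$, we find for $0<\sigma\le\eta$ and $d(s)\ge\sigma$ that
\begin{equation}\label{c3}
|\varrho(s,y)|\ls|N(s)|\le|B(s)|,\qquad |B(s)-N(s)|\le2e^{-\beta\sigma}|B(s)| .
\end{equation}
For periodic $a$ we write $\cI a:=\n\Delta^{-1}(a-\lan a\ran)$. Thus
\begin{equation}\label{I}
\n\cdot\cI a=a-\lan a\ran,\qquad\lan\cI a\ran=0,\qquad\|\cI a\|_\infty\ls\|a\|_\infty .
\end{equation}

\subsection{Resolvent kernels}\label{sec:res}
Fix $0<\sigma\le\eta$ and put $w:=e^{-3\beta\sigma/4}$. Call a potential $V$, possibly
constant, \emph{admissible} if $d(V(y))\ge\frac78\sigma$ for all $y$. In that case $h-V$ has
no spectrum in $(-\frac78\sigma,\frac78\sigma)$. To see this, subtract the midpoint of the
gap from $V$ and use norm perturbation theory.

Let $\Gamma_+$ and $\Gamma_-$ be the positively oriented boundaries of
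\[
\{\operatorname{Re}z\ge\tfrac34\sigma+|\operatorname{Im}z|\}\quad\text{and}\quad
\{-4\Lambda\le\operatorname{Re}z\le-\tfrac34\sigma-|\operatorname{Im}z|\}.
\]
With $R_V:=(z-h+V)^{-1}$ we have $f_T(h-V)=\oint^0R_V+\oint^cR_V$, where
\[
\oint^0:=\frac1{2\pi i}\int_{\Gamma_-}dz,\qquad
\oint^c:=\frac1{2\pi i}\int_{\Gamma_+}dz\,f_T(z)+\frac1{2\pi i}\int_{\Gamma_-}dz\,(f_T(z)-1).
\]
The first term is the projection $\one(h-V<0)$, and the second describes the free carriers.
The weights in $\oint^c$ are $O(e^{-\beta|\operatorname{Re}z|})$. So their integrals against
any fixed power of $1+|z|$ are $O(w)$.

Below, $p$ denotes an absolute exponent that may increase from line to line, and $c>0$ a
constant that may decrease. Put $\Phi_\sigma(\xi):=(1+|\xi|^{-1})e^{-c\sigma|\xi|}$.

\begin{lemma}\label{lem:CT}
For admissible $V$ and $z\in\Gamma_\pm$,
\[
|R_V(x,y)|\ls\sigma^{-1}(1+|z|)^2\,\Phi_\sigma(x-y).
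\]
\end{lemma}

\begin{proof}
We use the Combes--Thomas argument \cite{CT}. On the contours,
$\operatorname{dist}(z,\spec(h-V))\gs\sigma(1+|z|)$, so $\|R_V\|+\|\n R_V\|\ls\sigma^{-1}$.
Conjugation by $e^{a\cdot x}$ adds $2a\cdot\n-|a|^2$ to $h$. Hence
$\|e^{a\cdot x}R_Ve^{-a\cdot x}\|\ls\sigma^{-1}$ for $|a|\le c\sigma$. With
$R_*=(1-\Delta)^{-1}$ and $U=z+1+\phi_\per+\mu+V$ we have
\[
R_V=-R_*-R_*UR_*+R_*UR_VUR_* .
\]
The kernel $e^{-|\xi|}/4\pi|\xi|$ of $R_*$ is square integrable against the weight
$e^{|\xi|}$, and the claim follows.
\end{proof}

The kernel $R_V(x,y)$ is symmetric. For admissible constants $s$ put
\begin{equation}\label{kernels}
M^0(x,y)=-\oint^0R_0(x,y)^2,\qquad M^c_s(x,y)=-\oint^cR_s(x,y)^2 .
\end{equation}
The resolvent identity shows that $M^0$ is the operator of Section~\ref{sec:results} and
that $M=M^0+M^c_0$. Constant perturbations give $M^01=0$ and $M_0^c1=\varrho'(0,\cdot)$.
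Lemma~\ref{lem:CT} and $\partial_sR_s=-R_s^2$ yield
\begin{equation}\label{Mbd}
|M^0(x,y)|\ls\Phi_\eta(x-y)^2,\qquad
|M^c_s(x,y)|+|\partial_sM^c_s(x,y)|\ls\sigma^{-p}w\,\Phi_\sigma(x-y)^2 .
\end{equation}
By \eqref{mono}, $M\ge0$. Letting $T\to0$ with $h$ fixed gives $M^0\ge0$.

We measure the oscillation of a potential by the seminorms
\[
[V]_t:=\sup_{\xi\in\R^3}\frac{\|V(\cdot+\xi)-V\|_t}{1+|\xi|}.
\]
They satisfy $[V]_t\le\|\n V\|_t$ and $[V]_t\le2\|V\|_t$. By the Sobolev inequality and
interpolation, also $[V]_t\ls\|\n V\|_2$ for $2\le t\le6$. Define
\[
\cM(V)(y):=\int M^c_{V(y)}(y,x)\,\big(V(x)-V(y)\big)\,dx,
\]
and let $\cM_0V$ be the same expression with $M^c_0$ in place of $M^c_{V(y)}$. Thus
\begin{equation}\label{Msplit}
MV=M^0V+\varrho'(0,\cdot)V+\cM_0V .
\end{equation}

\begin{lemma}\label{lem:sym}
For $V\in H^1$ we have $\|\cM_0V\|_{\Hm}\ls m_0^{1/2}[V]_2$. If $V$ is admissible, then
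\[
\|\cM(V)\|_{\Hm}\ls\sigma^{-p}w\,\big([V]_2+[V]_{12/5}^2\big).
\]
\end{lemma}

\begin{proof}
By symmetry of the kernel,
\[
2\lan g,\cM(V)\ran=\iint\big[g(y)M^c_{V(y)}(y,x)-g(x)M^c_{V(x)}(y,x)\big]\big(V(x)-V(y)\big)\,dx\,dy .
\]
By \eqref{Mbd}, the square bracket is at most a constant times
\[
\sigma^{-p}w\,\Phi_\sigma(x-y)^2\big(|g(x)-g(y)|+|g(x)|\,|V(x)-V(y)|\big).
\]
Apply H\"older's inequality at fixed $x-y$, and use $\|g\|_6\ls\|\n g\|_2$. For $\cM_0$ the
second term is absent and we may take $\sigma=\eta$. Then $w\ls m_0^{1/2}$ by
Lemma~\ref{lem:carriers}.
\end{proof}

\section{Dielectric response: proofs of Theorems \ref{thm:exist}--\ref{thm:nl}}\label{sec:main}

\subsection{Coercivity: proof of Theorem \ref{thm:exist}}
Monotonicity controls only $\n\vp$. The next estimate supplies the $L^2$ norm.

\begin{proposition}\label{prop:coer}
Let $\vp\in H^1$, $Z=\|\n\vp\|_2$ and $Y=\lan\vp,\rho(\vp)\ran$. Then
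\begin{equation}\label{coer}
m_0\|\vp\|_2^2\ls Y+Z^2+Z^6 .
\end{equation}
There is $c_0=c_0(\lat,\Lambda)>0$ such that $\|\rho(\vp)\|_2^2\ls Y$ whenever $Z\le c_0$.
\end{proposition}

\begin{proof}
Use Section~\ref{sec:den} with $\vp_1=\vp$ and $\vp_2=0$, so that $Y=\iint G\,d\omega_\vp$.
Since $|f_T''|\le\beta|f_T'|$,
\[
G(a,b)\ge|f_T'(b)|\int_0^1e^{-t\beta|a-b|}\,dt\ge\frac{|f_T'(b)|}{2+\beta^2(a-b)^2}.
\]
Let $v=\zeta*\vp$, where $0\le\zeta\in C_c^\infty$ is fixed and $\int\zeta=1$. Then
\[
\|v-\vp\|_2+\|\n v\|_2+\|\Delta v\|_2\ls Z,\qquad
\|\vp v\|_2^2\le\|\vp\|_4^4\ls\|\vp\|_2Z^3 .
\]
By the Cauchy--Schwarz inequality,
\[
\int\varrho'(0,\cdot)\,v\vp=\iint|f_T'(b)|\,d\omega_{v,\vp}\le Y^{1/2}W^{1/2},
\]
where
\[
W:=\iint|f_T'(b)|\big(2+\beta^2(a-b)^2\big)d\omega_v
=2\|vD\|_{S^2}^2+\beta^2\big\|\big((h-\vp)v-vh\big)D\big\|_{S^2}^2 .
\]
We have $(h-\vp)v-vh=-(\Delta v)-2\n v\cdot\n-\vp v$. Lemma~\ref{lem:carriers} and
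$\beta^4m_0\ls1$ give
\[
W\ls m_0\|\vp\|_2^2+\beta^2m_0\big(Z^2+\|\vp\|_2Z^3\big)\ls m_0\|\vp\|_2^2+Z^2+Z^6 .
\]
On the other hand, $\varrho'(0,\cdot)=m_0+\n\cdot\cI\varrho'(0,\cdot)$ and
$|\cI\varrho'(0,\cdot)|\ls m_0$. An integration by parts gives
\[
\int\varrho'(0,\cdot)\,v\vp\ge m_0\|\vp\|_2^2-Cm_0\|\vp\|_2Z .
\]
These bounds and Young's inequality prove \eqref{coer}.

If $Z$ is small, then so is $\|\vp(1-\Delta)^{-1}\|\ls\|\vp\|_6$. Hence $h-\vp$ has no
spectrum in $[-\eta/2,\eta/2]$. For $|a|,|b|\ge\eta/2$ the function $(a+c)(b+c)G(a,b)$ is
bounded uniformly in $T$. Indeed, for $ab>0$ we use the decay of $f_T'$, and for $ab<0$ we
use $G\le|a-b|^{-1}$. Now \eqref{kss} and \eqref{doi} give
$|\lan g,\rho(\vp)\ran|\ls Y^{1/2}\|g\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We use the Minty--Browder theorem \cite[Chapter II]{Sh} in the following form. Let
$\mathcal A$ be a continuous monotone map from a real Hilbert space to its dual. If
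$\mathcal A$ is strongly monotone, it is onto. In any case, if $\vp_n\to\vp$ weakly and
$\mathcal A\vp_n\to q$ in norm, then $\mathcal A\vp=q$.

For each $\tau>0$ there is thus $\vp_\tau\in H^1$ with
$(\tau-\Delta)\vp_\tau+\rho(\vp_\tau)=q$. Testing with $\vp_\tau$ gives
\begin{equation}\label{apriori}
\|\n\vp_\tau\|_2^2+\lan\vp_\tau,\rho(\vp_\tau)\ran\le\|q\|_{\Hm}^2 .
\end{equation}
By \eqref{coer}, $\vp_\tau$ is bounded in $H^1$. So $\tau\vp_\tau\to0$ as $\tau\to0$, and
any weak limit point solves \eqref{eq}. Estimate \eqref{stab} follows by testing with
$\vp-V$ and using \eqref{mono}. It implies uniqueness.
\end{proof}

The solution satisfies \eqref{apriori} too. It lies in $H^2$ if $q\in L^2$.

\subsection{Two-scale estimates}
Let $\en{g}^2:=\|\n g\|_2^2+m\|g\|_2^2$, and let $\|\cdot\|_*$ be the dual norm. Then
$\|g\|_*\le\min(\|g\|_{\Hm},m^{-1/2}\|g\|_2)$. The next proposition is proved in
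Section~\ref{sec:linear}. Together with Lemma~\ref{lem:carriers} it gives \eqref{m-est}.

\begin{proposition}\label{prop:lin}
The cell problems \eqref{cell} have unique solutions. They satisfy
\[
m\asymp m_0,\quad m=m_0+O(m_0^2),\quad\|\chi_0\|_{W^{1,\infty}}\ls m,\quad
\|\chi\|_{W^{1,\infty}}\ls1,\quad 1\le\epsilon\ls1 .
\]
Moreover $\lan g,Kg\ran\gs\en{g}^2$ for $g\in H^1$, and for $u\in H^2$,
\begin{align}
\|K^0(u+\chi\cdot\n u)+\Le u\|_{\Hm}&\ls\|\n^2u\|_2,\label{lin0}\\
\|K(u+\chi_0u+\chi\cdot\n u)-(m-\Le)u\|_*&\ls\en{\n u}.\label{linT}
\end{align}
\end{proposition}

The following two propositions are proved in Section~\ref{sec:nonlinear}.

\begin{proposition}\label{prop:weak}
If $\vp\in H^2$, $\|\vp\|_\infty\le\eta/8$ and $\|\n\vp\|_2\le1$, then
\[
\|\rho(\vp)-M\vp\|_*\ls\|\n\vp\|_2\sup_{3\le t\le4}[\vp]_t
+\beta m^{1/2}e^{\beta\|\vp\|_\infty}\|\vp\|_4^2 .
\]
\end{proposition}

\begin{proposition}\label{prop:cons}
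Let $0<\sigma\le\eta$ and $w=e^{-3\beta\sigma/4}$. Let $u\in H^2$ satisfy
$\n^2u\in L^{6/5}$, $\inf d(u)\ge\sigma$ and $\|\chi\cdot\n u\|_\infty\le\sigma/8$. Then
$V=u+\chi\cdot\n u$ satisfies
\begin{multline*}
\|-\Delta V+\rho(V)+\Le u-N(u)\|_{\Hm}\\
\ls\|N(u)\|_2+\sigma^{-p}(1+\|\n u\|_3)^2\big(\|\n^2u\|_2+w\|\n^2u\|_{6/5}\big).
\end{multline*}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:lin}}
Put $u(y)=\delta\psi(\delta y)$, so that $(m-\Le)u=q$. Let
\[
V=u+\chi_0u+\chi\cdot\n u,\qquad e=\vp-V,\qquad\cE=\delta^{1/2}(1+\nu)^{-1/2}.
\]
Since $\en{e}=\delta^{1/2}\|\vp_\rem\|_\nu$, we must show that $\en{e}\ls r\cE$.

\smallskip
\emph{The ansatz.} Note that $\delta^2(1+\nu)=\delta^2+m\ls1$. Fourier transformation and
the inequality $(1+\nu)|k|^2\le(\nu+|k|^2)(1+|k|^2)$ give
\[
\|q\|_*+\|q\|_2+\en{u}\ls\cE,\qquad\en{\n u}\ls\delta\cE .
\]
Treating $\nu\le1$ and $\nu\ge1$ separately, we deduce $\|\n u\|_2\ls\cE(1+\nu)^{-1/2}$.
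For $3\le t\le6$, interpolation between $L^2$ and $L^6$ gives
$\|\n u\|_t+m^{1/2}\|u\|_t\ls\delta^{1/2}\cE\le\delta$. Therefore
\begin{equation}\label{Vbd}
\en{V}\ls\cE,\qquad\|V\|_6\ls\cE(1+\nu)^{-1/2},\qquad[V]_t\ls\delta\quad(3\le t\le6).
\end{equation}

\smallskip
\emph{The solution.} By \eqref{apriori}, $\|\n\vp\|_2\ls\delta^{1/2}$, which is small. So
Proposition~\ref{prop:coer} gives
\[
\en{\vp}^2\ls\|\n\vp\|_2^2+\lan\vp,\rho(\vp)\ran=\lan q,\vp\ran\ls\cE\en{\vp},
\]
and then $\|\Delta\vp\|_2\le\|q\|_2+\|\rho(\vp)\|_2\ls\cE$. Hence
$\en{\vp}+\|\vp\|_\infty+\en{e}\ls\cE$, and Proposition~\ref{prop:weak} applies for small
$\delta$.

\smallskip
\emph{The remainder.} We have $Ke=(q-KV)-(\rho(\vp)-M\vp)$. Also
$[\vp]_t\ls\delta+\en{e}$ for $3\le t\le4$, and
\[
m^{1/4}\|\vp\|_4^2\le\big(m^{1/2}\|\vp\|_2\big)^{1/2}\|\vp\|_6^{3/2}
\ls\cE^2(1+\nu)^{-3/4}+\cE\en{e}.
\]
Put $\gamma:=\beta m^{1/4}e^{\beta\|\vp\|_\infty}$. By \eqref{m-est} and
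$\|\vp\|_\infty\le\eta/8$, we have $\gamma\ls T\ls1$. Propositions~\ref{prop:lin} and
\ref{prop:weak} now give
\[
\en{e}\ls\delta\cE+\gamma\cE^2(1+\nu)^{-3/4}+\cE\en{e}.
\]
The last term can be absorbed, since $\cE\le\delta^{1/2}$. If $T\le\delta^{1/2}$, then
$\gamma\cE\ls\delta$. If $T>\delta^{1/2}$, then $\beta\|\vp\|_\infty\ls1$ and
\[
\gamma\cE(1+\nu)^{-3/4}\ls\beta\delta\,\nu^{1/4}(1+\nu)^{-5/4}.
\]
In both cases $\en{e}\ls r\cE$.

The bound $r\ls\delta|\log\delta|$ is clear if $\beta\eta\le8|\log\delta|$. Otherwise
$\nu\ls\beta e^{-3\beta\eta/4}$ by \eqref{m-est}, so $\beta\nu^{1/4}\ls1$. \qed

\subsection{Proof of Theorem \ref{thm:nl} away from the band edges}
From here to the end of the section, $q(y)=\delta^2\kappa'(\delta y)$ and $\delta$ is small.
We abbreviate $\mathsf a:=\|\kappa'\|_X\le A$. Note that
$\|q\|_t=\delta^{2-3/t}\|\kappa'\|_t$.

\begin{lemma}\label{lem:pde}
Let $b$ be locally Lipschitz, with $b(0)=0$ and $b'$ locally bounded away from zero and
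positive. Then $-\Le u+b(u)=q$ has a unique solution $u_b\in H^2$. With constants
independent of $b$,
\begin{gather*}
\|b(u_b)\|_\infty\le\delta^2\mathsf a,\qquad
\|u_b\|_\infty+\|\n u_b\|_3+\delta^{-1}\|\n u_b\|_\infty\ls\mathsf a,\\
\|b(u_b)\|_2+\|\n^2u_b\|_2\ls\delta^{1/2}\mathsf a,\qquad
\|b(u_b)\|_{6/5}+\|\n^2u_b\|_{6/5}+\|\n u_b\|_2\ls\delta^{-1/2}\mathsf a .
\end{gather*}
\end{lemma}

\begin{proof}
This is standard; compare \cite{BS}. First replace $b$ outside $[-L,L]$ by its continuation
with slope $1$. The Minty--Browder theorem gives a solution $u\in H^2$. Multiplying the
equation by $|b(u)|^{t-2}b(u)$, regularized at $0$, gives $\|b(u)\|_t\le\|q\|_t$ for
$6/5\le t\le\infty$. So $u$ is the Newton potential, for the operator $-\Le$, of a function
with $L^t$ norms at most $2\|q\|_t$. The bounds follow from the Calder\'on--Zygmund, Sobolev
and Young inequalities in the variable $x=\delta y$. They do not depend on $L$, and we take
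$L>\|u\|_\infty$. Uniqueness follows from monotonicity.
\end{proof}

The solution of \eqref{PB} is given by $\psi(\delta y)=u_B(y)$. Put
$V_b:=u_b+\chi\cdot\n u_b$. Then
\begin{equation}\label{scale}
\|\n\vp_\rem\|_2=\delta^{1/2}\|\n(\vp-V_B)\|_2,\qquad
\|\n(V_b-V_{\tilde b})\|_2\ls\|\n(u_b-u_{\tilde b})\|_2+\delta^{1/2}\mathsf a
\end{equation}
for any two functions $b,\tilde b$ as in the lemma.

\begin{proposition}\label{prop:inside}
Let $\sigma=\inf d(\psi)$.
\begin{enumerate}
\item[(a)] If $\sigma\ge\delta^{1/2}$, then
$\|\n\vp_\rem\|_2\ls\sigma^{-p}\delta\,\mathsf a$.
\item[(b)] If $T\ge\delta^{1/6}$, then $\sigma\ge\min(\frac78\eta,\frac12T|\log\delta|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\psi$ vanishes at infinity, $\sigma\le\eta$.

\smallskip
\emph{Case 1: $m\le\delta^{3/2}$.} We have $B'(s)\le B'(0)+\beta|B(s)|$. By \eqref{c1} and
Lemma~\ref{lem:pde} it follows, for $\sigma>0$, that
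$e^{-\beta\sigma}\ls\beta^3\delta^{3/2}$. Hence
\[
w=e^{-\beta\sigma/12}\big(e^{-\beta\sigma}\big)^{2/3}\ls e^{-\beta\sigma/12}\beta^2\delta
\ls\sigma^{-2}\delta .
\]
By \eqref{c3}, $\|(B-N)(u_B)\|_{6/5}\le2w\|B(u_B)\|_{6/5}$. Proposition~\ref{prop:cons},
Lemma~\ref{lem:pde} and the embedding $L^{6/5}\subset\Hm$ give
\[
\|q+\Delta V_B-\rho(V_B)\|_{\Hm}\ls\sigma^{-p}\delta^{1/2}\mathsf a .
\]
Now (a) follows from \eqref{stab} and \eqref{scale}.

Where $\pm u_B>0$ we have $n_\pm e^{\pm\beta u_B}\le n_\pm+|B(u_B)|\ls\delta^{3/2}$. The
lower bound on $n_\pm$ therefore gives, at every temperature in Case 1,
\begin{equation}\label{reach}
\pm u_B\le\eta_\pm-T\log\big(c\,T^3\delta^{-3/2}\big)\qquad\text{where }\pm u_B>0 .
\end{equation}
This implies (b).

\smallskip
\emph{Case 2: $m>\delta^{3/2}$.} Here $\beta\ls|\log\delta|$ by \eqref{m-est}. For $b=B$ and
$b=N$ we have $|b''|\le\beta b'$, so $b'\asymp m$ on $[-T,T]$. Since
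$|b(u_b)|\le A\delta^2$ is much smaller than $mT$, we get
$\|u_b\|_\infty\ls\delta^{1/2}$. In particular $b'(u_b)\asymp m$ and
$d(u_b)\ge\frac78\eta$, which proves (b).

We apply Proposition~\ref{prop:cons} to $u_N$, with $\frac78\eta$ in place of $\sigma$. Then
$w\ls m^{1/2}$. The function $v=\partial_ju_N$ solves $(N'(u_N)-\Le)v=\partial_jq$. By
Kato's inequality, $|v|\le(cm-\Le)^{-1}|\partial_jq|$. Hence
$m\|v\|_{6/5}+\|\n^2v\|_{6/5}\ls\|\n q\|_{6/5}$, and by interpolation
\[
w\|\n^2u_N\|_{6/5}\ls m^{1/2}\|\n^2u_N\|_{6/5}\ls\|\n q\|_{6/5}\ls\delta^{1/2}\mathsf a .
\]
Thus \eqref{stab} gives $\|\n(\vp-V_N)\|_2\ls\delta^{1/2}\mathsf a$. Finally, subtract the
equations for $u_N$ and $u_B$ and test with $u_N-u_B$. Using $N'\asymp m$ and \eqref{c3}, we
find
\[
\|\n(u_N-u_B)\|_2\ls m^{-1/2}\|(B-N)(u_B)\|_2\ls\delta^{1/2}\mathsf a .
\]
By \eqref{scale}, this proves (a).
\end{proof}

Under either hypothesis of Theorem~\ref{thm:nl}(2), we have $\sigma\gs1$ for small $\delta$.
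So Proposition~\ref{prop:inside} proves that part.

\subsection{Band edges: end of the proof of Theorem \ref{thm:nl}}
The next lemma says that, on average, a potential cannot pass a band edge without a large
cost in $\lan\vp,\rho(\vp)\ran$.

\begin{lemma}\label{lem:edge}
Let $\vp\in H^2$, $Y=\lan\vp,\rho(\vp)\ran$, $0<\sigma\le\min(1,\eta)$ and
$0\le\lambda\in L^1\cap L^\infty$. Then
\[
\lan\lambda,\ \pm\vp-\eta_\pm-\sigma\ran
\le C\sigma^{-3}\|\lambda\|_\infty Y+C\sigma^{-4}\|\lambda\|_2\|\n\vp\|_2 .
\]
\end{lemma}

\begin{proof}
We treat the upper sign. For the lower sign, use the valence band edge and reverse the sign
of all energies.

Let $F$ be a function with $0\le F\le1$ and Lipschitz constant $2/\sigma$, which equals $1$
on $[\eta_+,\eta_++\sigma/2]$ and vanishes outside $[\eta_+-\sigma,\eta_++\sigma]$. Write
also $F$ for $F(h)$, and let $\tau=\den F^2$. By \eqref{ptw} and \eqref{edge},
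$\tau\ls\lan\tau\ran$ and $\sigma^3\ls\lan\tau\ran\ls1$. Let $\bar\lambda$ be the function
that equals, on each lattice cell, the mean of $\lambda$ over that cell. The operator
$\gamma=F\bar\lambda F$ is trace class and $0\le\gamma\le\|\lambda\|_\infty F^2$. Since
$h\le\eta_++\sigma$ on its range,
\[
\Tr\gamma(\vp-\eta_+-\sigma)\le\Tr\gamma(\vp-h)\le\|\lambda\|_\infty\Tr\big[F(h-\vp)_-F\big].
\]
Take $\vp_1=\vp$ and $\vp_2=0$ in Section~\ref{sec:den}. Then
$\mathsf P_1(da)\,\vp\,\mathsf P_2(db)=(b-a)\mathsf P_1(da)\mathsf P_2(db)$. For $a<0$ and
$b\ge\eta_+$ we have $(b-a)G(a,b)\ge\frac12-f_T(\eta)\gs1$. Therefore
\[
\Tr\big[F(h-\vp)_-F\big]=\iint_{a<0}\frac{|a|\,F(b)^2}{(b-a)^2}\,d\omega_\vp
\ls\iint G\,d\omega_\vp=Y .
\]
Next,
\[
\Tr\gamma(\vp-\eta_+-\sigma)=\int\bar\lambda\tau\,(\vp-\eta_+-\sigma)
+\Tr\big(F\bar\lambda\,[F,\vp]\big).
\]
Here $\|F\bar\lambda\|_{S^2}\ls\|\lambda\|_2$. Moreover, $F$ is a function of
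$R=(h+4\Lambda)^{-1}$ with Lipschitz constant $O(1/\sigma)$. Lipschitz functions preserve
Hilbert--Schmidt commutator bounds \cite{BiS}, so by Lemma~\ref{lem:CT},
\[
\|[F,\vp]\|_{S^2}\ls\sigma^{-1}\|[R,\vp]\|_{S^2}\ls\sigma^{-1}\|\n\vp\|_2 .
\]
Finally, $\bar\lambda\tau$ and $\lan\tau\ran\lambda$ have the same integral over each cell.
By the Poincar\'e inequality, replacing the first by the second in the last integral costs
$O(\|\lambda\|_2\|\n\vp\|_2)$. Dividing by $\lan\tau\ran$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nl}(1)]
Fix $p\ge6$ for which Propositions~\ref{prop:cons} and~\ref{prop:inside} hold, and now let
$\sigma:=\delta^{1/(2p+1)}$. We show that $\|\n\vp_\rem\|_2\ls\sigma^{1/2}$, so that
$\theta=1/(4p+2)$.

If $T\ge\sigma^2$, then $T\ge\delta^{1/6}$. Proposition~\ref{prop:inside} gives
$\inf d(\psi)\ge\sigma^2$ and $\|\n\vp_\rem\|_2\ls\sigma^{-2p}\delta=\sigma$.

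Let $T<\sigma^2$. Then $m\le\delta^{3/2}$ and $w=e^{-3\beta\sigma/4}\le\delta$. We keep the
ansatz inside the gap by a penalty. Put
\[
\ell(s):=A\delta^2\sigma^{-1}\big[(s-\eta_++2\sigma)_+-(-s-\eta_-+2\sigma)_+\big],
\]
and let $u=u_{B+\ell}$, $V=V_{B+\ell}$ and $\lambda=\ell(u)=\lambda_+-\lambda_-$. The
functions $B(u)$ and $\lambda$ have the same sign, so Lemma~\ref{lem:pde} bounds each of
them. In particular $|\lambda|\le A\delta^2$, which forces $d(u)\ge\sigma$, and
$\|\lambda\|_2\ls\delta^{1/2}$. Where $\lambda_\pm>0$ we have
$\pm u\ge\eta_\pm-2\sigma\gs1$. Hence
\[
\|\lambda\|_1\ls\lan\lambda,u\ran\le\lan q,u\ran\ls\delta^{-1}.
\]
Proposition~\ref{prop:cons} and \eqref{c3} give
\[
-\Delta V+\rho(V)=q-\lambda+g,\qquad\|g\|_{\Hm}\ls\sigma^{-p}\delta^{1/2}=\sigma^{1/2}.
\]
By \eqref{mono}, $e=\vp-V$ satisfies $\|\n e\|_2^2\le\lan\lambda-g,e\ran$. Furthermore,
\[
\lan\lambda,e\ran\le\sum_\pm\lan\lambda_\pm,\pm\vp-\eta_\pm-\sigma\ran
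+3\sigma\|\lambda\|_1+C\|\lambda\|_2\|\n u\|_2 .
\]
By \eqref{apriori}, $Y+\|\n\vp\|_2^2\ls\delta^{-1}$. So Lemma~\ref{lem:edge} gives
\[
\lan\lambda,e\ran\le C\big(\sigma^{-3}\delta+\sigma^{-4}+\sigma\delta^{-1}\big)
\ls\sigma\delta^{-1},
\]
and therefore $\|\n e\|_2^2\ls\sigma\delta^{-1}$.

It remains to remove the penalty. By \eqref{reach} and $T<\sigma^2$, we have
$\pm u_B\le\eta_\pm+C\sigma$. Subtracting the equations for $u_B$ and $u$ and using the
monotonicity of $B$, we obtain
\[
\|\n(u_B-u)\|_2^2\le\lan\lambda,u_B-u\ran\le C\sigma\|\lambda\|_1\ls\sigma\delta^{-1}.
\]
The claim now follows from \eqref{scale}.
\end{proof}

\section{Analysis of the linearized operator. Proof of Proposition \ref{prop:lin}}
\label{sec:linear}

\emph{Cell problems.} Apply \eqref{coer} to $tg$ with $g\in C_c^\infty$ and let $t\to0$. This
gives
\begin{equation}\label{Kcoer}
\lan g,Kg\ran\gs\|\n g\|_2^2+m_0\|g\|_2^2 .
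\end{equation}
Take $g(y)=v(y)\zeta(y/L)$ with $v$ periodic and $\zeta\in C_c^\infty$, and let
$L\to\infty$. We find that \eqref{Kcoer} and the inequalities $M,M^0\ge0$ also hold for cell
means of periodic functions. So the forms of $K$ and $K^0$ are uniformly coercive on periodic
functions of mean zero.

The cell problems read
\[
K\chi_0=m-\varrho'(0,\cdot),\qquad K^0\chi_j=-M^0y_j .
\]
The function $M^0y_j=\int M^0(y,y+\xi)\,\xi_j\,d\xi$ is periodic and bounded. It has mean
zero because the kernel is symmetric, and so does the range of $K^0$. The Lax--Milgram lemma
therefore gives unique solutions, $m$ being the Lagrange multiplier of the constraint
$\lan\chi_0\ran=0$. By \eqref{Mbd}, $M$ and $M^0$ are bounded on periodic $L^2$ and
$L^\infty$. Elliptic regularity and \eqref{c1} give $\|\chi\|_{W^{1,\infty}}\ls1$ and
$\|\chi_0\|_{W^{1,\infty}}\ls m_0$. Finally,
\[
m=m_0+\lan\varrho'(0,\cdot)\chi_0\ran=m_0+O(m_0^2),\qquad
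m=\lan(1+\chi_0)K(1+\chi_0)\ran\gs m_0 .
\]
Thus $m\asymp m_0$, and \eqref{Kcoer} becomes $\lan g,Kg\ran\gs\en{g}^2$.

\smallskip
\emph{Proof of \eqref{lin0}.} Since $M^0$ is symmetric and $M^01=0$,
\[
\lan g,M^0V\ran=-\tfrac12\iint M^0(x,x')\big(g(x')-g(x)\big)\big(V(x')-V(x)\big)\,dx\,dx' .
\]
Write $g(x')-g(x)$ as the integral of $\n g$ along the segment. This gives
$\lan g,K^0V\ran=\int\n g\cdot JV$, where
\[
JV(y):=\n V(y)-\tfrac12\int_0^1\!dt\int\!d\xi\ \xi\,M^0(x,x')\big(V(x')-V(x)\big),
\]
with $x=y-t\xi$ and $x'=y+(1-t)\xi$.

The fields $J_j:=J(y_j+\chi_j)$ are periodic and bounded, and by \eqref{cell} they are
divergence free. By symmetry of the kernel, the mean of the $i$-th component is
\[
\lan J_j^i\ran=\delta_{ij}-\tfrac12\Big\lan\int M^0(\cdot\,,\cdot+\xi)\,\xi_i\xi_j\,d\xi\Big\ran
+\lan\chi_jM^0y_i\ran=\epsilon_{ij}.
\]
Let $V=u+\chi\cdot\n u$, and sum over repeated indices. The difference between
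$V(x')-V(x)$ and $(\xi_j+\chi_j(x')-\chi_j(x))\,\partial_ju(y)$ is
\[
u(x')-u(x)-\xi\cdot\n u(y)+\chi(x')\cdot\big(\n u(x')-\n u(y)\big)
-\chi(x)\cdot\big(\n u(x)-\n u(y)\big).
\]
Its $L^2$ norm in $y$ is $O((|\xi|+|\xi|^2)\|\n^2u\|_2)$. Consequently
$\|JV-J_j\partial_ju\|_2\ls\|\n^2u\|_2$.

The flux corrector $\Xi_j^{il}:=\Delta^{-1}(\partial_lJ^i_j-\partial_iJ^l_j)$ is bounded and
antisymmetric in $i,l$, and $\partial_l\Xi^{il}_j=J^i_j-\epsilon_{ij}$. Hence
\[
\int\partial_ig\,(J^i_j-\epsilon_{ij})\,\partial_ju
=-\int\partial_ig\ \Xi_j^{il}\,\partial_l\partial_ju=O\big(\|\n g\|_2\|\n^2u\|_2\big).
\]
This proves \eqref{lin0}.

\smallskip
\emph{Positivity of $\epsilon$.} Test \eqref{lin0} with $V$ and use $M^0\ge0$. Up to errors
$O(\|\n^2u\|_2\|\n u\|_{H^1})$, we obtain
\[
\int\n u\cdot\epsilon\n u=\lan V,K^0V\ran\ge\|\n V\|_2^2\ge\|\n u\|_2^2 .
\]
For $u(y)=\zeta(y/L)$ the errors are negligible as $L\to\infty$. So
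$\int\n\zeta\cdot(\epsilon-1)\n\zeta\ge0$ for all $\zeta\in C_c^\infty$, that is,
$\epsilon\ge1$.

\smallskip
\emph{Proof of \eqref{linT}.} By \eqref{cell},
$K(\chi_0u)=(m-\varrho'(0,\cdot))u+[K,u]\chi_0$. With \eqref{Msplit} this gives
\[
K(V+\chi_0u)-mu=K^0V+\cM_0V+\varrho'(0,\cdot)\,\chi\cdot\n u+[K,u]\chi_0 .
\]
The first term on the right is controlled by \eqref{lin0}. The second has $\Hm$ norm
$O(m^{1/2}\|\n u\|_2)$ by Lemma~\ref{lem:sym}. The last two have $L^2$ norm
$O(m\|\n u\|_{H^1})$, and hence $*$-norm $O(m^{1/2}\|\n u\|_{H^1})$. \qed

\section{Nonlinear estimates}\label{sec:nonlinear}

We use the notation of Section~\ref{sec:res}.

\begin{lemma}\label{lem:loop}
Let $1\le n\le3$ and $t\ge1$, and let $|G_i(x,y)|\le\Phi_\sigma(x-y)$ for $0\le i\le n$. Let
$F(y,\xi)$ be the kernel of $G_0(s-V)G_1\cdots(s-V)G_n$ at $(y,y+\xi)$, evaluated at
$s=V(y)$. The $G_i$ may depend on $s$. Then
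\[
\|F(\cdot,\xi)\|_t\ls\sigma^{-p}e^{-c\sigma|\xi|}\,[V]_{nt}^n .
\]
\end{lemma}

\begin{proof}
Write the intermediate points as $y+\xi_i$. By the inequalities of Minkowski and H\"older,
\[
\|F(\cdot,\xi)\|_t\le[V]_{nt}^n\int\Phi_\sigma(\xi_1)\Phi_\sigma(\xi_2-\xi_1)\cdots
\Phi_\sigma(\xi-\xi_n)\prod_{i=1}^n(1+|\xi_i|)\,d\xi_i .
\]
Half of the exponential decay absorbs the product and yields the factor
$e^{-c\sigma|\xi|}$, at the cost of a power of $\sigma^{-1}$. What remains is a convolution
of at least two functions whose $L^1$ and $L^2$ norms are $O(\sigma^{-3})$.
\end{proof}

\begin{lemma}\label{lem:expand}
For admissible $V\in L^2$,
\begin{equation}\label{expand}
\rho(V)(y)=M^0V(y)+\varrho(V(y),y)+\cM(V)(y)+r_1(y)+r_2(y),
\end{equation}
where
\[
\|r_1\|_{\Hm}\ls[V]_4^2+\sigma^{-p}[V]_{18/5}^3,\qquad
\|r_2\|_t\ls\sigma^{-p}w\,[V]_{2t}^2\quad(t=6/5,\ 2).
\]
\end{lemma}

\begin{proof}
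For every admissible constant $s$,
\begin{equation}\label{resexp}
R_V=\sum_{j<n}R_s\big[(s-V)R_s\big]^j+R_V\big[(s-V)R_s\big]^n .
\end{equation}
The terms containing a factor $s-V$ have continuous kernels. We evaluate these at $(y,y)$
and then set $s=V(y)$.

\smallskip
\emph{Free carriers.} Insert \eqref{resexp} with $n=2$ into $\oint^c(R_V-R_0)$. Since
$\oint^0R_s=\oint^0R_0$, the term $j=0$ contributes $\varrho(V(y),y)$. The term $j=1$
contributes $\cM(V)(y)$. We call the remainder $r_2$; it is bounded as stated by
Lemmas~\ref{lem:CT} and~\ref{lem:loop}.

\smallskip
\emph{Filled bands.} Let $P=\one(h<0)$, and let $Q_j$ be the Taylor coefficients at $t=0$ of
$\one(h-tV<0)$. For small $t$, this projection does not change if $h$ is replaced by $h-s$,
or if a constant is subtracted from $V$. Hence
\begin{equation}\label{Qj}
Q_j=\oint^0R_s\big[(s-V)R_s\big]^j=\oint^0R_0\big[(s-V)R_0\big]^j .
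\end{equation}
Insert \eqref{resexp} with $n=3$ into $\oint^0(R_V-R_0)$. We obtain $\den Q_1+\den Q_2$ and a
remainder, whose $L^{6/5}$ norm is $O(\sigma^{-p}[V]_{18/5}^3)$ by Lemma~\ref{lem:loop}.
Since $\den Q_1=M^0V$, it remains to show that
\begin{equation}\label{Q2}
|\Tr gQ_2|\ls\|\n g\|_2\,[V]_4^2\qquad(g\in C_c^\infty).
\end{equation}

In the last expression of \eqref{Qj} we may use the contour with $\sigma=\eta$. So
Lemma~\ref{lem:loop} gives
\begin{equation}\label{Qbd}
\|Q_1(\cdot\,,\cdot+\xi)\|_4\ls e^{-c|\xi|}[V]_4,\qquad\|Q_2\|_{S^2}\ls[V]_4^2 .
\end{equation}
Also $|P(x,y)|\ls\Phi_\eta(x-y)$, which implies $\|[g,P]\|_{S^2}\ls\|\n g\|_2$.

We now use the algebra of differences of projections, as in \cite{CDL,CL}. Let
$\Sigma=1-2P$. The fact that $P+tQ_1+t^2Q_2+\cdots$ is idempotent gives
\[
\Sigma Q_1+Q_1\Sigma=0,\qquad\Sigma Q_2+Q_2\Sigma=2Q_1^2 .
\]
Thus $Q_2=\frac12(Q_2-\Sigma Q_2\Sigma)+\Sigma Q_1^2$. Because $V\in L^2$, the operator $Q_1$
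is Hilbert--Schmidt and $Q_2$ is trace class. By cyclicity of the trace,
\begin{align*}
\Tr gQ_2&=\tfrac12\Tr\big([g,\Sigma]\Sigma Q_2\big)+\tfrac12\Tr\big([g,Q_1]Q_1\Sigma\big)\\
&=-\Tr\big([g,P]\Sigma Q_2\big)-\Tr\big([g,Q_1]Q_1P\big).
\end{align*}
The first trace is at most $\|[g,P]\|_{S^2}\|Q_2\|_{S^2}$. The second equals
\[
\iiint\big(g(x)-g(x')\big)\,Q_1(x,x')\,Q_1(x',x'')\,P(x'',x)\,dx\,dx'\,dx'' .
\]
Fix $x'-x$ and $x''-x'$, and apply H\"older's inequality in $x$ with exponents $2,4,4$. With
\eqref{Qbd}, this proves \eqref{Q2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Take $\sigma=\eta$, so that $\vp$ is admissible and $w\ls m^{1/2}$. By \eqref{Msplit} and
\eqref{expand},
\[
\rho(\vp)-M\vp=\big[\varrho(\vp,\cdot)-\varrho'(0,\cdot)\vp\big]
+\big[\cM(\vp)-\cM_0\vp\big]+r_2+r_1 .
\]
Since $|\varrho''(s,y)|\le\beta e^{\beta|s|}\varrho'(0,y)$, the first bracket has $L^2$ norm
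$O(\beta m\,e^{\beta\|\vp\|_\infty}\|\vp\|_4^2)$. By \eqref{Mbd}, the second has $L^2$ norm
$O(w\|\vp\|_6[\vp]_3)$. Also $\|r_2\|_2\ls w[\vp]_4^2$. Multiply these three bounds by
$m^{-1/2}$ and add the bound on $r_1$. The claim follows, because
$\|\vp\|_6+[\vp]_t\ls\|\n\vp\|_2\le1$ for $3\le t\le4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cons}]
The potential $V$ is admissible, and $[V]_t\ls\|\n u\|_t$. By the H\"older and Sobolev
inequalities,
\begin{align*}
\|\n u\|_4^2+\|\n u\|_{18/5}^3&\ls(1+\|\n u\|_3)^2\|\n^2u\|_2,\\
\|\n u\|_2+\|\n u\|_{12/5}^2&\ls(1+\|\n u\|_3)\|\n^2u\|_{6/5}.
\end{align*}
So \eqref{lin0} and Lemmas~\ref{lem:sym} and~\ref{lem:expand} control every term except
$\varrho(V(y),y)-N(u(y))$.

For admissible $s$ we have $|\varrho'|+|\varrho''|\ls\sigma^{-2}w$, by \eqref{c1} and
\eqref{c2}. Hence
\[
\varrho(V,y)=\varrho(u,y)+\varrho'(u,y)\,\chi\cdot\n u+O\big(\sigma^{-2}w|\n u|^2\big),
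\]
and the last term is acceptable in $L^{6/5}$. Let $\Theta(s,\cdot)=\cI\varrho(s,\cdot)$. By
\eqref{I} and the chain rule,
\[
\varrho(u,y)-N(u)=\n\cdot\big[\Theta(u(y),y)\big]-\Theta'(u,y)\cdot\n u .
\]
By \eqref{c3}, the divergence has $\Hm$ norm $O(\|N(u)\|_2)$.

We are left with $a(u,y)\cdot\n u$, where $a=\varrho'\chi-\Theta'$ and
$|a|+|a'|\ls\sigma^{-2}w$. Since $\lan\Theta'\ran=0$, the mean of $a$ contributes the
divergence of the field $\lan\varrho(s,\cdot)\chi\ran|_{s=u(y)}$. Its $\Hm$ norm is again
$O(\|N(u)\|_2)$. For the oscillating part we use \eqref{I} once more:
\[
\big(a_j-\lan a_j\ran\big)\partial_ju=\n\cdot\big[(\cI a_j)\,\partial_ju\big]
-(\cI a_j')\cdot\n u\ \partial_ju-(\cI a_j)\cdot\n\partial_ju ,
\]
where all coefficients are evaluated at $(u(y),y)$. The $\Hm$ norm of the right side is at
most a constant times
\[
\sigma^{-2}w\big(\|\n u\|_2+\|\n u\|_{12/5}^2+\|\n^2u\|_{6/5}\big).
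\]
This completes the proof.
\end{proof}

\appendix
\section{The logarithm in Theorem \ref{thm:lin} is necessary}\label{app}

\begin{proposition}
Let $h$ be independent of $T$, with $\eta_+<\eta_-$, and fix $0\ne\kappa'\in C_c^\infty$.
Choose $\delta=m^{1/2}$, so that $\nu=1$. Then, as $T\to0$, the remainder in
Theorem~\ref{thm:lin} satisfies $\|\vp_\rem\|_\nu\ge c\,\delta|\log\delta|$ for some $c>0$.
\end{proposition}

\begin{proof}
Here $\psi$ does not depend on $T$. By \eqref{m-est}, $\beta\asymp|\log\delta|$, and by
Lemma~\ref{lem:carriers}, $n_-/n_+\to0$. Apply Theorem~\ref{thm:nl}(2) to the profile
$\delta\kappa'$, which gives the same $q$. Write the corresponding solution of \eqref{PB} as
$\delta\tilde\psi$. By \eqref{m-est}, uniformly for bounded $s$,
\[
\delta^{-3}B(\delta s)=s+\tfrac12\beta\delta s^2+o(\beta\delta)|s| .
\]
With Lemma~\ref{lem:pde}, this shows that $\tilde\psi$ is bounded in $H^2$. Comparing with
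\eqref{LPB}, we get first $\tilde\psi\to\psi$ in $H^2$, and then
\[
\tilde\psi-\psi=-\tfrac12\beta\delta\,(1-\Le)^{-1}\psi^2+o(\beta\delta)\quad\text{in }H^2 .
\]
In $L^6$, the function $\delta^{-1}\vp(x/\delta)$ equals $\tilde\psi+O(\delta)$ by
Theorem~\ref{thm:nl}(2). By the definition of $\vp_\rem$ in Theorem~\ref{thm:lin}, it also
equals $\psi+\vp_\rem+O(\delta)$. Hence $\|\vp_\rem\|_6\ge c\beta\delta$, and the Sobolev
inequality gives the claim.
\end{proof}

\end{document}
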